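\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}

\begin{document}

\title{\bf Morse families and Lagrangian submanifolds\\ on Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
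\maketitle

{\renewcommand{\thefootnote}{}\footnotetext{{\it Mathematics Subject
Classification} (2020): 53D12, 53D17, 70G45, 70H03, 70H05.
{\it Key words and phrases}: Lie algebroids, Lagrangian submanifolds, Morse
families, Tulczyjew's triple, Maslov index, Lagrange-Poincar\'e equations.}}

\begin{abstract}
De Le\'on, Marrero and Mart\'{\i}nez showed that the dynamics of a Lagrangian
or Hamiltonian function on a Lie algebroid $E$ is a Lagrangian submanifold of
the symplectic Lie algebroid $\LL^{\tau^*}E$, and that the two descriptions
agree in the hyperregular case. We prove a converse and remove hyperregularity.
For a suitable notion of Morse family, every Lagrangian submanifold of
$\LL^{\tau^*}E$ is locally the dynamics of a Lagrangian family and of a
Hamiltonian family. A connected one comes from a single family if and only if
its Gauss class is trivial and its Maslov potential is bounded, and the family
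is then unique up to stable equivalence. Nothing is assumed about the anchor,
and the submanifold need not be compact, exact or transverse to the anchor. As
an application, we determine the Atiyah algebroids on which every Lagrangian
submanifold is locally a Lagrange-Poincar\'e system with parameters.
\end{abstract}

\tableofcontents

\section{Introduction}

Mechanics on a Lie algebroid $\tau:E\to M$, initiated by Weinstein \cite{We} and
developed by Mart\'{\i}nez \cite{Ma}, treats systems on tangent bundles and their
reductions by symmetry in one language. Extending the picture of Tulczyjew
\cite{Tu}, de Le\'on, Marrero and Mart\'{\i}nez defined Lagrangian submanifolds of
a symplectic Lie algebroid and proved the following \cite[Section 8]{LMM}.
Functions $L:E\to\R$ and $H:E^*\to\R$ determine Lagrangian submanifolds $S_L$ and
$S_H$ of the prolongation $\LL^{\tau^*}E$. Their admissible curves are the
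solutions of the Euler-Lagrange and Hamilton equations, and $S_L=S_H$ when $L$ is
hyperregular and $H$ is its Legendre transform. Our aim is to turn this result
into a characterization of all Lagrangian submanifolds of $\LL^{\tau^*}E$.

The theory has since been extended to affgebroids \cite{IMPS}, general algebroids
\cite{GGU}, singular and constrained Lagrangians \cite{IMMS}, Morse families of
functions \cite{BCGM} and contact systems \cite{CL}. These works go from a
generating object to the dynamics. In the other direction, images of sections are
treated in \cite[Section 7]{LMM}, and in \cite{BFM} in connection with the inverse
problem on regular Lie algebroids. Normal forms near Lagrangian submanifolds
transverse to the anchor are given in \cite{Sm,LLSS}. We know of a general
converse only for the standard Lie algebroid $TM$. There, local existence of a
Morse family is the Maslov-H\"ormander theorem \cite{Ho}. For closed Lagrangian
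manifolds, Giroux \cite{Gi} and Latour \cite{La} showed that a global family
exists exactly when the stable Gauss map is null-homotopic; see also
\cite{ACGK,CS}.

These classical statements do not carry over as they stand. Cocycles of a Lie
algebroid need not be locally exact, as was stressed in \cite{BFM}. A Lagrangian
submanifold may lie over a proper invariant submanifold of $M$ and carry a cocycle
which does not extend off it. Moreover, the submanifolds of Mechanics are usually
noncompact, and then the Gauss map is not the only global obstruction. We
therefore use families which are cocycles, defined over maps of constant rank
whose image is invariant. Our main result, Theorem \ref{main}, holds for every Lie
algebroid and every connected immersed submanifold $S$ of $\LL^{\tau^*}E$:
\begin{itemize}
\item $S$ is Lagrangian if and only if it is locally generated by a Lagrangian
family or, equivalently, by a Hamiltonian family;
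\item $S$ is generated by a single family, of either kind, if and only if it is
Lagrangian, its Gauss class is trivial and its Maslov potential is bounded;
\item near $S$, the family of each kind is unique up to stable equivalence;
\item the admissible curves in $S$ are the solutions of the Euler-Lagrange
(Hamilton) equations of the family.
\end{itemize}
We have not found the boundedness criterion in the literature, even for $E=TM$.
As in the theorem of Giroux and Latour, no condition at infinity is imposed on
the families.

The contents are as follows. In Section 2 we reduce the problem to one about
immersions into the dual of a Lie algebroid. Section 3 solves the linearized
problem over a possibly noncompact base. It combines the classical composition of
generating quadratic forms, used also in \cite{ACGK}, with a theorem of Calder and
Siegel \cite{CaS} on uniform homotopies. Morse families on Lie algebroids are
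introduced in Section 4.

In Section 5 we prove the existence theorem, together with an estimate for the
number of parameters. The proof thickens the projection of the submanifold along
the anchor, and then uses the splitting theorem of Bursztyn, Lima and Meinrenken
\cite{BLM}. Section 6 proves uniqueness. In Section 7 we pass to Tulczyjew's
triple and obtain the main theorem. Section 8 contains the application to Atiyah
algebroids, and examples which show that each of the three difficulties above
really occurs.

All manifolds are Hausdorff and second countable, maps are smooth unless we say
otherwise, and the summation convention is used.

\section{Lagrangian immersions and Lie algebroids}

\subsection{Prolongations and transversals}

Let $\tau:E\to M$ be a Lie algebroid of rank $n$, and let $\tau^*:E^*\to M$ be its
dual bundle. Coordinates $(x^i)$ and a local basis $\{e_\alpha\}$ give structure
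functions $\rho^i_\alpha$, $C^\gamma_{\alpha\beta}$, coordinates $(x^i,y^\alpha)$
on $E$, and coordinates $(x^i,p_\alpha)$ on $E^*$. We write $\rho$ and $d$ for the
anchor and the differential of any Lie algebroid. A {\it cocycle} is a closed
section of the dual bundle. A submanifold $N\subset M$ is {\it invariant} if
$\rho(E_x)\subset T_xN$ for all $x\in N$. In that case $E|_N$ is a Lie algebroid.

For a map $f:S\to M$, put $\LL^fE=\{(a,X)\in f^*E\oplus TS:\rho(a)=Tf(X)\}$. Then
\begin{equation}\label{dim}
\dim(\LL^fE)_s=n+\dim S-\dim\big(\rho(E_{f(s)})+Tf(T_sS)\big).
\end{equation}
When this number is constant, $\LL^fE$ is a Lie algebroid over $S$ with anchor
$(a,X)\mapsto X$, and $\pr(a,X)=a$ defines a morphism to $E$ \cite{HM}. If
$h:S'\to S$ is a map such that $\LL^{f\circ h}E$ also has constant rank, then
$\LL^{f\circ h}E=\LL^h(\LL^fE)$, and $\LL h(a,X)=(a,Th(X))$ is a morphism. We
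denote the pull-back under $\LL h$ by $h^*$.

\begin{lemma}\label{transversal}
Let $\cA$ be a Lie algebroid over $P$, and let $i:S\to P$ be a closed submanifold
with $T_sS+\rho(\cA_s)=T_sP$ for all $s\in S$. After shrinking $P$ around $S$:
\begin{enumerate}
\item every cocycle of $\LL^i\cA$ is $i^*\sigma$ for a cocycle $\sigma$ of $\cA$;
\item if $\sigma$ is a cocycle of $\cA$ and $i^*\sigma=0$, then $\sigma=d\phi$ for
a function $\phi$ which vanishes on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Section 4]{BLM} there are a tubular neighbourhood $r:U\to S$ and an
isomorphism $\cA|_U\cong\LL^r(\LL^i\cA)$ which is the identity on $\LL^i\cA$.
Pull-back by $r$ proves (i). In (ii), $\sigma$ restricts to a closed form on each
fibre of $r$. Let $\phi$ be the fibrewise primitive which vanishes on $S$. The
cocycle $\sigma-d\phi$ vanishes on $\ker Tr$, so it is constant along the fibres
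by Cartan's formula. Hence it equals $r^*i^*(\sigma-d\phi)=0$.
\end{proof}

\subsection{Two notions of Lagrangian immersion}

The prolongation $\LL^{\tau^*}E$ carries the Liouville section $\lambda_E$, whose
value on $(a,X)$ at the point $p\in E^*$ is $p(a)$, and the symplectic section
$\Omega_E=-d\lambda_E$. We give the point $(a,X)$ the coordinates $(x,p;y,v)$,
where $a=y^\alpha e_\alpha$ and $v_\alpha=X(p_\alpha)$. Then
\begin{equation}\label{omega}
\Omega_E\big((y,v),(y',v')\big)=y^\alpha v'_\alpha-y'^\alpha v_\alpha
+C^\gamma_{\alpha\beta}p_\gamma y^\alpha y'^\beta .
\end{equation}

Now let $\tau:\cE\to M$ be a Lie algebroid with a symplectic section $\Omega$, and
put $\flat(a)=i_a\Omega$. For a function $h$ on $M$ write $h^v=h\circ\tau$ and
$h^c=\widehat{dh}$, where a hat denotes the linear function defined by a section
of $\cE^*$. In terms of the complete and vertical lifts of sections, the
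symplectic section $\Omega^{\bf c}$ of $\LL^\tau\cE$ is given by
\cite[Section 6]{LMM}
\[
\Omega^{\bf c}(X^{\bf c},Y^{\bf c})=\Omega(X,Y)^c,\quad
\Omega^{\bf c}(X^{\bf v},Y^{\bf c})=\Omega(X,Y)^v,\quad
\Omega^{\bf c}(X^{\bf v},Y^{\bf v})=0.
\]

\begin{definition}\label{lagr}
An immersion $j:S\to\cE$ is {\it Lagrangian} if $\LL j$ maps each fibre of
$\LL^{\tau\circ j}\cE$ onto a Lagrangian subspace for $\Omega^{\bf c}$. For an
arbitrary Lie algebroid $E$, an immersion $\iota:S\to E^*$ is {\it Lagrangian} if
$\LL\iota$ maps each fibre of $\LL^{\tau^*\circ\iota}E$ onto a Lagrangian subspace
for $\Omega_E$.
\end{definition}

For submanifolds, the first notion is that of \cite[Definition 8.1]{LMM}. The
constant rank condition required there follows from (\ref{dim}).

\begin{lemma}\label{flat}
An immersion $j:S\to\cE$ is Lagrangian if and only if $\flat\circ j:S\to\cE^*$ is
Lagrangian.
\end{lemma}

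\begin{proof}
The section $\omega=\flat^*\lambda_\cE$ satisfies $\omega(Y^{\bf v})=0$ and
$\omega(Y^{\bf c})=-\widehat{i_Y\Omega}$. Hence $d\omega(X^{\bf v},Y^{\bf v})=0$
and $d\omega(X^{\bf v},Y^{\bf c})=\Omega(X,Y)^v$. Also,
$d\omega(X^{\bf c},Y^{\bf c})$ is the linear function defined by
\[
-\LL_Xi_Y\Omega+\LL_Yi_X\Omega+i_{[X,Y]}\Omega=d(\Omega(X,Y)),
\]
where we have used $d\Omega=0$. Thus $\flat^*\Omega_\cE=-\Omega^{\bf c}$, and
$\LL\flat$ is an isomorphism.
\end{proof}

\subsection{The Gauss subbundle}\label{gauss}

Fix a torsion-free $E$-connection $\nabla$ on $E$. Locally,
$\nabla_{e_\alpha}e_\beta=\Gamma^\gamma_{\alpha\beta}e_\gamma$ with
$\Gamma^\gamma_{\alpha\beta}-\Gamma^\gamma_{\beta\alpha}=C^\gamma_{\alpha\beta}$;
such connections exist by a partition of unity. An element $b=(a,X)$ of $\LL^fE$
differentiates sections of $f^*E$ by
\[
\nabla_b(h^\beta e_\beta)
=\big(X(h^\gamma)+\Gamma^\gamma_{\alpha\beta}a^\alpha h^\beta\big)e_\gamma,
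\]
and sections of $f^*E^*$ by duality.

Let $\iota:S\to E^*$ be a Lagrangian immersion, and put
\[
f=\tau^*\circ\iota,\qquad W=f^*E,\qquad B=\LL^fE.
\]
Since $B$ has rank $n$, formula (\ref{dim}) gives
\begin{equation}\label{rank}
\dim\big(\rho(E_{f(s)})+Tf(T_sS)\big)=\dim S\qquad\mbox{for all }s\in S.
\end{equation}
The section $\theta=\iota^*\lambda_E$ of $B^*$ is closed. We call it the
{\it Liouville cocycle} of $\iota$.

The substitution $\xi_\beta=v_\beta-\Gamma^\gamma_{\alpha\beta}y^\alpha p_\gamma$
identifies the pull-back of the vector bundle $\LL^{\tau^*}E$ by $\iota$ with
$W\oplus W^*$. By (\ref{omega}), the symplectic form becomes $\xi'(a)-\xi(a')$.
The map $\LL\iota$ identifies $B$ with the Lagrangian subbundle
\[
\Lambda=\{(\pr b,\nabla_b\iota):b\in B\}\subset W\oplus W^*,
\]
which we call the {\it Gauss subbundle}. Note that
$\Lambda_s\cap W_s^*\cong\ker T_sf$. A change of $\nabla$ changes $\Lambda$ by a
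{\it shear} $(a,\xi)\mapsto(a,\xi+Ra)$, with $R:W\to W^*$ symmetric.

\section{Linear Morse families and the Maslov potential}

In this section $W$ is any vector bundle of rank $n$ over a connected manifold
$S$, and $\Lambda$ is a Lagrangian subbundle of $W\oplus W^*$.

\subsection{Definitions}

\begin{definition}
A {\it linear Morse family} with $k$ parameters consists of a surjective bundle
map $\pr:\cA\to W$, with kernel $K$ of rank $k$, and a symmetric bilinear form $Q$
on $\cA$ such that the map $K\to\cA^*$, $z\mapsto Q(z,\cdot)$, is injective.
\end{definition}

The $Q$-orthogonal $K^\perp$ has rank $n$. For $b\in K^\perp$ we can write
$Q(b,\cdot)=\xi(b)\circ\pr$ with $\xi(b)\in W^*$. The map
$b\mapsto(\pr b,\xi(b))$ is injective, and its image $\Lambda_Q$ is isotropic by
the symmetry of $Q$. So $\Lambda_Q$ is a Lagrangian subbundle, which we say is
{\it generated} by the family. Let $k_+$, $k_0$ and $k_-$ be the numbers of
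positive, zero and negative eigenvalues of $Q|_K$. They are functions on $S$, and
$k_0=\dim(\Lambda_Q\cap W^*)$.

Choose a metric on $W$, and identify $W\oplus W^*$ with $W\otimes\C$ by
$(a,\xi)\mapsto a+i\xi$. Choose a Euclidean bundle $W'$ and an isometry
$W\oplus W'\cong S\times\R^\ell$. Then $\Lambda\oplus W'$ defines a map
$\gamma:S\to U(\ell)/O(\ell)$ into the Lagrangian Grassmannian. Its class in
$[S,U/O]$ is the {\it Gauss class} of $\Lambda$. This class is independent of the
choices and is unchanged by shears. It is trivial precisely when $\gamma$ is
null-homotopic for a suitable $W'$.

Let $U_s$ be the unitary map of $W_s\otimes\C$ which sends $a-i\xi$ to $a+i\xi$
for all $(a,\xi)\in\Lambda_s$. Write its eigenvalues as
$e^{i\phi_1},\dots,e^{i\phi_n}$, with $-\pi<\phi_l\le\pi$. If the Gauss class is
trivial, then $\det U=e^{i\vartheta}$ for a continuous function
$\vartheta:S\to\R$. In this case we define the {\it Maslov potential}
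$\mu:S\to\mathbb Z$ and the {\it width} $w$ by
\[
\mu=\frac1{2\pi}\Big(\vartheta-\sum_l\phi_l\Big),\qquad
w=\sup(\mu+\delta)-\inf\mu,\qquad\mbox{where }
\delta(s)=\dim(\Lambda_s\cap W^*_s).
\]
The potential is determined up to an additive integer, and it is bounded if and
only if $\vartheta$ is bounded.

\subsection{The obstructions}

The following lemma is a version of the classical relation between the Maslov
index and the index of a phase function \cite{Ho}.

\begin{lemma}\label{necessary}
If $\Lambda=\Lambda_Q$, then the Gauss class of $\Lambda$ is trivial and $k_+$ is a
Maslov potential. In particular, $\mu$ is bounded and
\begin{equation}\label{count}
k=w+\min k_++\min k_-.
\end{equation}
\end{lemma}

\begin{proof}
Split $\cA=W\oplus K$ and choose a metric on $K$. For $e=(a,z)$ write
$Q(e,\cdot)=(\xi(e),\eta(e))\in W^*\oplus K^*$. Let $D$ be a complement of
$K^\perp$, so that $\eta:D\to K^*$ is an isomorphism. For $0\le t\le1$ consider
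the subbundle of $\cA\oplus\cA^*$ consisting of the vectors
\[
\big(a_0+ta_1,\;t(z_0+tz_1);\;\xi(e_0+te_1),\;\eta(e_1)\big),\qquad
e_0=(a_0,z_0)\in K^\perp,\quad e_1=(a_1,z_1)\in D.
\]
For $t>0$ it is the image of the graph of $Q$ under the symplectic map
$(z,\eta)\mapsto(tz,\eta/t)$. For $t=0$ it is $\Lambda\oplus K^*$. The graph of $Q$
is homotopic to $\cA$, and $K^*=iK$ is homotopic to $K$. Therefore
$\Lambda\oplus K$ is homotopic to $W\oplus K$ through Lagrangian subbundles, and
the Gauss class is trivial.

Let $\Pi$ be the orthogonal projection of $\cA$ onto $W$, and consider the complex
symmetric endomorphism $\Xi=\Pi-iQ$. If $\Xi e=0$, then the real part of
$\langle\Xi e,\bar e\rangle$ gives $\Pi e=0$. Hence $Qe=0$, and so $e=0$. Thus the
eigenvalues of $\Xi$ are nonzero, and their real parts are nonnegative. The sum
$\Theta$ of their principal arguments is therefore continuous on $S$. We claim
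that
\begin{equation}\label{phase}
k\pi-2\Theta=\sum_l\phi_l+2\pi k_+ .
\end{equation}

This is a pointwise statement. The number $\Theta$ is invariant under real
congruences of $\Xi$. Indeed, orthogonal ones preserve the spectrum, and along a
path of congruences $e^{i\Theta}=\det\Xi/|\det\Xi|$ is constant. So both sides of
(\ref{phase}) are invariant under the substitutions
$(a,z)\mapsto(Oa,C_1z+C_2a)$, with $O$ orthogonal and $C_1$ invertible.

By completing squares we split off the nondegenerate part of $Q|_K$. On the rest
of $K$ the map $z\mapsto Q(z,\cdot)|_W$ is injective, and we choose a basis which
it sends to orthonormal vectors. A choice of $C_2$ removes the terms of $Q|_W$
involving these vectors, and we diagonalize what remains. In this way $Q$ becomes
a direct sum of blocks $\pm z^2$, $ca^2$ and $2az$. The corresponding eigenvalues
of $\Xi$ are $\mp i$, $1-ic$, and the pair $e^{\pm i\pi/3}$. The three blocks
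contribute $\pi\pm\pi$, $2\arctan c$ and $\pi$ to the left side of (\ref{phase}).
They contribute the same to the right side, which proves the claim.

By (\ref{phase}) we may take $\vartheta=k\pi-2\Theta$, and then $\mu=k_+$. Finally,
$k_-=k-\mu-\delta$, which gives (\ref{count}).
\end{proof}

\subsection{Existence of linear families}

We will use the following result of Calder and Siegel \cite{CaS}. {\it Let $X$ be
a finite-dimensional normal space and $Y$ a finite complex with finite fundamental
group. Then homotopic continuous maps $X\to Y$ are uniformly homotopic.} This
means that the homotopy can be chosen to extend to $\beta X\times[0,1]$, where
$\beta X$ is the Stone-\v{C}ech compactification. In particular, it is a continuous
path for the metric of uniform convergence.

\begin{proposition}\label{linear}
The subbundle $\Lambda$ is generated by a linear Morse family if and only if its
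Gauss class is trivial and its Maslov potential is bounded. In that case the
subbundle $i\Lambda$, which is transverse to $\Lambda$, is also generated by a
linear Morse family.
\end{proposition}

\begin{proof}
Necessity is Lemma \ref{necessary}. Call a Lagrangian subbundle {\it good} if it
is generated by a linear Morse family. The subbundle $W$ is good, with $K=0$ and
$Q=0$.

{\it First step: operations on good subbundles.} Let $\Lambda=\Lambda_Q$.

(a) Adding $\pr^*R$ to $Q$ applies a shear to $\Lambda$. Replacing $\pr$ by
$C\circ\pr$, for an automorphism $C$ of $W$, applies the map
$(a,\xi)\mapsto(Ca,\xi\circ C^{-1})$.

(b) On $W\oplus\cA$, with the first projection, consider the quadratic form
$(a',e)\mapsto Q(e,e)+2\langle a',\pr e\rangle$. A vector $(0,e)$ in its kernel has
$\pr e=0$ and $Q(e,\cdot)=0$, so $e=0$. Thus we have a linear Morse family. It
generates $\{(-\xi,a):(a,\xi)\in\Lambda\}=i\Lambda$. This proves the last
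assertion of the proposition.

(c) A symplectic automorphism of $W\oplus W^*$ whose upper left block is
invertible has a block triangular factorization. The factors are a shear, a map
$(a,\xi)\mapsto(Ca,\xi\circ C^{-1})$, and a shear conjugated by $i$. So it
preserves goodness. Suppose now that $\Lambda'=\{e+iRe:e\in\Lambda\}$, where $R$ is
a symmetric endomorphism of $\Lambda$ of norm less than $1$ at every point. Let
$\Pi_\Lambda$ be the real orthogonal projection onto $\Lambda$. The symplectic map
$1+iR\,\Pi_\Lambda$ takes $\Lambda$ to $\Lambda'$. It is at distance less than $1$
from the identity, so its upper left block is invertible. Hence $\Lambda'$ is
good.

(d) If $\Lambda\oplus W'$ is good, then so is $\Lambda$. To see this, restrict a
family for $\Lambda\oplus W'$ to $\cA_0=\pr^{-1}(W)$. A vector $z\in K$ orthogonal
to $\cA_0$ lies in $K^\perp$, and it maps to a vector of $\Lambda\oplus W'$ which
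lies in $W'^*$. That vector is zero, so $z=0$. The restriction is therefore a
linear Morse family, and it generates $\Lambda$.

{\it Second step: a finite chain.} Assume that $\gamma$ is null-homotopic and that
$\vartheta$ is bounded. The map $\gamma'=e^{-i\vartheta/2\ell}\gamma$ takes values
in the compact simply connected manifold $Y=\{\det U=1\}=SU(\ell)/SO(\ell)$. It is
uniformly homotopic to $\gamma$, because $\vartheta$ is bounded. It is
null-homotopic in $Y$, because $\R\times Y$ is the universal cover of
$U(\ell)/O(\ell)$. By the theorem of Calder and Siegel, $\gamma$ is uniformly
homotopic to the constant map $\R^\ell$.

Subdivide this homotopy and smooth the intermediate maps. We obtain finitely many
smooth maps $\gamma_0=\R^\ell,\gamma_1,\dots,\gamma_m=\gamma$, each uniformly as
close to the previous one as (c) requires. They are all good by (c), and so
$\Lambda$ is good by (d).
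\end{proof}

\begin{remark}\label{indep}
The proposition applies over any small ball in $S$. On such a ball $\mu-k_+$ is
constant, and $k_+$ is unaffected by shears and by changes of metric. So the
Maslov potential of the Gauss subbundle of a Lagrangian immersion does not depend
on the connection or on the metric. We may thus speak of the Gauss class, the
Maslov potential and the width of a Lagrangian immersion.
\end{remark}

\section{Morse families on Lie algebroids}

\subsection{Adapted maps and the Hessian}

We say that $g:P\to M$ is {\it adapted} to $E$ if it has constant rank and
$\rho(E_{g(m)})\subset Tg(T_mP)$ for all $m\in P$. Every submersion is adapted. For
an adapted map, put $\cA=\LL^gE$ and $K=\ker Tg$, and let $k$ be the rank of $K$.
Then $\pr:\cA\to g^*E$ is surjective with kernel $K$.

Locally, $g$ is the projection $N\times\R^k\to N$ onto an invariant submanifold
$N$, and $\cA=E|_N\times T\R^k$. Let $(u^a)$ be the coordinates on $\R^k$. By
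fibrewise integration, as in the proof of Lemma \ref{transversal}, every cocycle
of $\cA$ has the local form
\begin{equation}\label{local}
\sigma=dF+\chi,\qquad F=F(x,u),\qquad\chi\mbox{ a cocycle of }E|_N .
\end{equation}

The {\it critical set} of $\sigma$ is $\Sigma=\{m\in P:\sigma(m)|_K=0\}$. At its
points $\sigma=\iota_\sigma\circ\pr$, and this defines a map
$\iota_\sigma:\Sigma\to E^*$. Locally,
\begin{equation}\label{generated}
\Sigma=\Big\{\pd F{u^a}=0\Big\},\qquad
\iota_\sigma(x,u)=\Big(x^i,\ \rho^i_\alpha\pd F{x^i}+\chi_\alpha\Big).
\end{equation}

For $m\in\Sigma$ and $e,e'\in\cA_m$ we define the {\it Hessian} of $\sigma$ by
\begin{equation}\label{hess}
Q(e,e')=\rho(e)\big(\sigma(Y)\big)-\iota_\sigma(m)\big(\nabla_e\pr Y\big),
\end{equation}
where $Y$ is a section of $\cA$ through $e'$. The right side is linear over
functions in $Y$, because $\sigma(m)=\iota_\sigma(m)\circ\pr$. So $Q$ is well
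defined. It is symmetric, because $\sigma$ is closed and $\nabla$ is torsion-free.

Two consequences of (\ref{hess}) will be used repeatedly. First, $Q(e,\cdot)|_K$ is
the derivative of the section $\sigma|_K$ of $K^*$ in the direction $\rho(e)$.
Second, let $S$ be a submanifold of $P$ contained in $\Sigma$, and put
$\iota=\iota_\sigma|_S$. Then $\sigma(Y)=\iota(\pr Y)$ on $S$, and so
\begin{equation}\label{tangential}
Q(b,e)=(\nabla_b\iota)(\pr e)\qquad\mbox{whenever }\rho(b)\in TS .
\end{equation}

\subsection{The immersion generated by a family}

\begin{definition}\label{morse}
A {\it Morse family} on $E$ with $k$ parameters is a triple $(P,g,\sigma)$, where
$g:P\to M$ is adapted, $\ker Tg$ has rank $k$, and $\sigma$ is a cocycle of
$\LL^gE$ such that $z\mapsto Q(z,\cdot)$ is injective on $K$ at every point of
$\Sigma$. The family is {\it exact} if $\sigma$ is the differential of a function
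on $P$. It {\it generates} $\iota:S\to E^*$ if $S$ is identified with $\Sigma$ by a
diffeomorphism under which $\iota=\iota_\sigma$.
\end{definition}

In coordinates, the condition says that the matrix
\begin{equation}\label{matrix}
\Big(\rho^i_\alpha\frac{\partial^2F}{\partial x^i\partial u^a}\quad
\frac{\partial^2F}{\partial u^b\partial u^a}\Big)
\end{equation}
has rank $k$ along $\Sigma$. For $E=TM$ the adapted maps are the submersions, and
we recover the usual Morse families of closed $1$-forms.

\begin{proposition}\label{generates}
Let $(P,g,\sigma)$ be a Morse family. Then $\Sigma$ is a closed submanifold of $P$,
transverse to the anchor of $\cA$, whose dimension is the rank of $g$. The map
$\iota_\sigma$ is a Lagrangian immersion. Its Gauss subbundle is generated by the
linear Morse family $(\cA|_\Sigma,\pr,Q)$, and its Liouville cocycle is the
pull-back of $\sigma$ to $\Sigma$.
\end{proposition}

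\begin{proof}
The map $e\mapsto Q(e,\cdot)|_K$ is onto $K^*$. So $\sigma|_K$ vanishes
transversally, even when we differentiate only in the directions $\rho(\cA)$. This
gives the first assertion, and it shows that
$B=\{b\in\cA|_\Sigma:\rho(b)\in T\Sigma\}$ equals $K^\perp$. By
(\ref{tangential}), the map $\LL\iota_\sigma$ is the isomorphism
$K^\perp\to\Lambda_Q$ of Section 3.1. If $T\iota_\sigma(X)=0$, then $(0,X)$ belongs
to $B$ and to the kernel of this isomorphism, so $X=0$. The last assertion follows
from $\sigma=\iota_\sigma\circ\pr$.
\end{proof}

\begin{lemma}\label{eliminate}
Let $(P,g,\sigma)$ be a Morse family which generates $\iota:S\to E^*$.
\begin{enumerate}
\item If $K|_S$ has a section $Z$ with $Q(Z,Z)>0$ everywhere, then the restriction
of the family to a suitable hypersurface generates $\iota$, with $k$ and $k_+$
lowered by one and $k_-$ unchanged.
\item Such a section exists if $k_+>\dim S$ everywhere.
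\end{enumerate}
The same holds with the signs reversed.
\end{lemma}

\begin{proof}
(i) Extend $Z$ to a section of $K$, and shrink $P$ so that $Z(\sigma(Z))>0$. The
set $P'=\{\sigma(Z)=0\}$ is a hypersurface which contains $S$ and is transverse to
$Z$. Hence $g|_{P'}$ is adapted. On $P'$ we have $K=(K\cap TP')\oplus\R Z$ and
$\sigma(Z)=0$, so the critical set and the map $\iota_\sigma$ are unchanged. The
new Hessian is the restriction of $Q$ to $Z^\perp$. Since
$\cA|_S=Z^\perp\oplus\R Z$ orthogonally, the assertion follows.

(ii) Using a metric, regard $Q|_K$ as an endomorphism, and let $Q^+$ be its
positive part. Choose sections $Z_1,\dots,Z_m$ which span $K|_S$. Near each point
of $S$ there is a smooth subbundle $K'$, of rank greater than $\dim S$, spanned by
eigenvectors with positive eigenvalues. The pairs $(s,c)\in S\times\R^m$ with
$c^jZ_j(s)\perp K'_s$ form a manifold of dimension less than $m$. Its projection to
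$\R^m$ has measure zero. Countably many such neighbourhoods cover $S$, so for some
$c$ the continuous section $Q^+(c^jZ_j)$ vanishes nowhere. The form $Q$ is positive
on this section, and on a sufficiently close smooth approximation of it.
\end{proof}

\section{Existence of Morse families}

\subsection{Thickening a map along the anchor}

The construction in the next lemma is modelled on the path holonomy
bi-submersions of \cite{AS}. It is related to the local saturation of coregular
submanifolds of Poisson manifolds studied by Geudens \cite{Ge}.

\begin{lemma}\label{thick}
Let $f:S\to M$ satisfy (\ref{rank}), and let $\kappa:V\to f^*E$ be a surjective map
of vector bundles over $S$. There are a neighbourhood $P$ of the zero section $S$
in $V$ and an adapted map $g:P\to M$ of rank $\dim S$ such that
\[
g|_S=f,\qquad T_sg(u)=\rho(\kappa u)\quad\mbox{for }u\in V_s .
\]
Moreover, if an invariant submanifold $N$ contains $f(s')$ for all $s'$ near $s$,
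then $g$ maps a neighbourhood of $s$ in $P$ into $N$.
\end{lemma}

\begin{proof}
Choose sections $X_1,\dots,X_m$ which span $E$ at every point. For $h\in\R^m$ put
$X_h=h^jX_j$, and let $\varphi_h^t$ be the flow of $\rho(X_h)$. Choose a fibrewise
linear map $h:V\to\R^m$ with $X_{h(u)}(f(s))=\kappa u$ for $u\in V_s$. For $u$ near
the zero section, define
\[
g(u)=\varphi^1_{h(u)}(f(s)).
\]
The formulas along $S$ and the last assertion are immediate.

The flow $\varphi^t_h$ is covered by automorphisms of $E$, namely by the flow of
the complete lift of $X_h$. Hence $T\varphi_h^t$ preserves $\rho(E)$, and
\[
\frac d{d\varepsilon}\Big|_{0}\varphi^1_{h+\varepsilon h'}(x)
=\int_0^1T\varphi_h^{1-t}\big(\rho(X_{h'})(\varphi_h^t(x))\big)\,dt
\ \in\ \rho(E_{\varphi^1_h(x)}).
\]
It follows that the image of $T_ug$ is contained in
\[
T\varphi^1_{h(u)}\big(Tf(T_sS)+\rho(E_{f(s)})\big).
\]
This space has dimension $\dim S$ and contains $\rho(E_{g(u)})$. Along the zero
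section the rank of $g$ is $\dim S$. By semicontinuity, the inclusion is an
equality near the zero section, and there $g$ is adapted.
\end{proof}

\subsection{The global and local theorems}

\begin{theorem}\label{existence}
Let $E$ be a Lie algebroid, $S$ a connected manifold and $\iota:S\to E^*$ an
immersion. Then $\iota$ is generated by a Morse family if and only if it is
Lagrangian, its Gauss class is trivial and its Maslov potential is bounded. In
that case:
\begin{enumerate}
\item the family can be chosen exact if and only if the Liouville cocycle is
exact;
\item the map $g$ is a submersion if and only if $\dim S=\dim M$;
\item the least possible number of parameters lies between $w$ and $w+2\dim S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity follows from Proposition \ref{generates} and Lemma \ref{necessary}. For
the converse we use the notation of Section \ref{gauss}. By Proposition
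\ref{linear}, there is a linear Morse family $(V,\kappa,q)$ over $W$ such that
$\Lambda_q\cap\Lambda=0$. Apply Lemma \ref{thick} to $\kappa$, and put
$\cA=\LL^gE$. If we identify $u\in V_s$ with $(\kappa u,u)\in\cA_s$, then
\[
\cA|_S=B\oplus V .
\]
In particular, $S$ is transverse to the anchor of $\cA$.

By Lemma \ref{transversal}, after shrinking $P$, there is a cocycle $\sigma_0$ of
$\cA$ whose pull-back to $S$ is $\theta$. If $\theta$ is exact, we take $\sigma_0$
exact by extending a primitive of $\theta$. Let $\phi_1$ be the fibrewise linear
function on $V$ given by $\phi_1(u)=\iota(s)(\kappa u)-\sigma_0(s)(u)$ for
$u\in V_s$. At the points of $S$, the cocycle $\sigma_1=\sigma_0+d\phi_1$ agrees
with $\iota\circ\pr$ both on $B$ and on $V$. So $S$ is contained in its critical
set, and $\iota_{\sigma_1}=\iota$ on $S$.

Let $Q_1$ be the Hessian of $\sigma_1$ along $S$, and put
\[
\sigma=\sigma_1+d\phi_2,\qquad\phi_2(u)=\tfrac12\big(q(u,u)-Q_1(u,u)\big).
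\]
Then $\sigma=\sigma_1$ at the points of $S$, and the Hessian $Q$ of $\sigma$
restricts to $q$ on $V$.

We check the Morse condition along $S$. An element of $K_s$ has the form $z=u-b$,
with $u\in V_s$, $b\in B_s$ and $\kappa u=\pr b$. By (\ref{tangential}),
\[
Q(z,u')=q(u,u')-(\nabla_b\iota)(\kappa u')\qquad\mbox{for }u'\in V_s .
\]
Suppose that $Q(z,\cdot)=0$. Then $u$ is $q$-orthogonal to $\ker\kappa$, and its
image in $\Lambda_q$ is $(\pr b,\nabla_b\iota)$, which belongs to $\Lambda$. This
vector is therefore zero. Hence $u=0$ and $b=0$, as required.

Near $S$, the critical set of $\sigma$ is thus a submanifold whose dimension is
the rank of $g$, namely $\dim S$. Since it contains $S$, it coincides with $S$
after we shrink $P$. So $(P,g,\sigma)$ generates $\iota$.

The construction proves one implication in (i). The other implication and (ii)
follow from Proposition \ref{generates}. Finally, repeated use of Lemma
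\ref{eliminate} gives a family with $\min k_+\le\dim S$ and $\min k_-\le\dim S$.
Now (iii) follows from (\ref{count}).
\end{proof}

\begin{corollary}\label{localthm}
Let $\iota:S\to E^*$ be a Lagrangian immersion and let $s\in S$. Near $s$, the
immersion is given by (\ref{generated}) for an invariant submanifold $N$ of
dimension $\dim S$, a cocycle $\chi$ of $E|_N$, and a function $F(x,u)$ of
$k=\dim\ker T_s(\tau^*\circ\iota)$ parameters for which (\ref{matrix}) has rank
$k$. No Morse family with fewer parameters generates $\iota$ near $s$.
\end{corollary}

\begin{proof}
Theorem \ref{existence} applies to a small ball around $s$. Shrinking the ball and
using Lemma \ref{eliminate}(i), we make $Q|_K$ vanish at $s$. Then
$k=k_0(s)=\dim\ker T_s(\tau^*\circ\iota)$. For any family, $k\ge k_0(s)$.
\end{proof}

\begin{remark}
For $E=TM$, Corollary \ref{localthm} is the Maslov-H\"ormander theorem. If also
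$S$ is compact, the Maslov potential is automatically bounded, and the criterion
of Theorem \ref{existence} is that of Giroux and Latour. We do not claim that the
term $2\dim S$ in (iii) is optimal.
\end{remark}

\section{Uniqueness of Morse families}

Let $(P,g,\sigma)$ generate $\iota:S\to E^*$. Let $R$ be a vector bundle over a
neighbourhood of $S$ in $P$, with a fibrewise nondegenerate quadratic form $q$. On
the total space of $R$, the pull-back of $\sigma$ plus $\frac12dq$ is again a Morse
family which generates $\iota$. Its Hessian is $Q\oplus q$ on $\cA\oplus R$. We
call it a {\it stabilization}.

Two families generating $\iota$ are {\it equivalent} if there is a diffeomorphism
$\Psi$ between neighbourhoods of $S$, equal to the identity on $S$, such that
$g_1\circ\Psi=g_0$ and $\Psi^*\sigma_1=\sigma_0$. They are {\it stably equivalent}
if they have equivalent stabilizations. For $E=TM$ the following theorem is
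classical; see \cite{Ho,Gi,La}.

\begin{theorem}\label{unique}
Any two Morse families $(P_j,g_j,\sigma_j)$, $j=0,1$, which generate the same
immersion are stably equivalent.
\end{theorem}

\begin{proof}
{\it First step: the Hessians.} Write $\cA_j$, $K_j$ and $Q_j$ for the data of the
two families along $S$. Each $\cA_j$ contains $B=K_j^\perp$, and $Q_j$ identifies
$K_j$ with $(\cA_j/B)^*$.

Suppose that $\cA_j$ is a subbundle of a bundle $\cA$ to which $\pr$ and $Q_j$
extend, in such a way that (\ref{tangential}) holds for all $b\in B$ and
$e\in\cA$. We claim that there is an orthogonal decomposition
\begin{equation}\label{split}
\cA=\cA_j\oplus R_j,\qquad R_j=\{z\in\cA:\pr z=0,\ Q(z,\cA_j)=0\}.
\end{equation}
Indeed, $\cA=\cA_j+\ker\pr$. For $z\in\ker\pr$, the form $Q(z,\cdot)|_{\cA_j}$
vanishes on $B$, so it equals $Q(z',\cdot)|_{\cA_j}$ for a unique $z'\in K_j$. This
proves (\ref{split}). It follows that $\cA$ is a linear Morse family if and only if
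$Q|_{R_j}$ is nondegenerate.

Write $\cA_j=B\oplus D_j$, and put $\cA'=B\oplus D_0\oplus D_1$, with
$Q(D_0,D_1)=0$. By (\ref{split}), $\cA'=\cA_0\oplus R'$. Let
$\cA=\cA'\oplus R'^*$, where $R'^*$ is isotropic, orthogonal to $\cA_0$, contained
in $\ker\pr$, and paired with $R'$ by duality. For this bundle,
$R_0=R'\oplus R'^*$ is nondegenerate. Hence $\cA$ is a linear Morse family, and so
$R_1$ is nondegenerate too.

Extend $R_0$ and $R_1$ to tubular neighbourhoods of $S$, and stabilize the two
families by them. We may now assume that there is an isomorphism
$\psi:\cA_0\to\cA_1$ which is the identity on $B$ and preserves $\pr$ and the
Hessians.

{\it Second step: the maps to $M$.} Near $s\in S$, each $g_j$ is a submersion onto
an invariant submanifold $N_j$ of dimension $\dim S$. Let $g$ be a map given by
Lemma \ref{thick}. It sends a neighbourhood of $s$ into both $N_0$ and $N_1$. Since
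its rank is $\dim S$, the image is open in both. So $N_0$ and $N_1$ coincide near
$f(s)$. Consequently, near the diagonal copy of $S$, the fibre product
$P_0\times_MP_1$ is a manifold and its projection to $P_0$ is a submersion.

By transversality, $TP_j|_S$ is the quotient of $TS\oplus\cA_j$ by
$\{(-\rho(b),b):b\in B\}$. Therefore
\[
\bar\psi(X+\rho(e))=X+\rho(\psi e)
\]
defines an isomorphism $TP_0|_S\to TP_1|_S$, and $Tg_1\circ\bar\psi=Tg_0$. Extend
the graph of $\bar\psi$ to a horizontal distribution for
$P_0\times_MP_1\to P_0$. Lift the rays of a tubular neighbourhood of $S$ in $P_0$,
starting from the diagonal. We obtain a map $\Psi$ from a neighbourhood of $S$ to
$P_1$, with $\Psi|_S=\mathrm{id}$, $g_1\circ\Psi=g_0$, and $T\Psi=\bar\psi$ along
$S$. It is a diffeomorphism between neighbourhoods of $S$, and $\LL\Psi=\psi$ along
$S$. Thus we may assume that the two families have the same $P$, the same $g$ and
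the same Hessian.

{\it Third step: Moser's argument.} The cocycles $\sigma_0$ and $\sigma_1$ agree at
the points of $S$. By Lemma \ref{transversal}, $\sigma_1-\sigma_0=d\phi$ near $S$,
with $\phi|_S=0$. The ordinary differential of $\phi$ along $S$ vanishes on $TS$
and on the image of the anchor. So it is zero along $S$.

All the cocycles $\sigma_t=\sigma_0+t\,d\phi$ have the same Hessian along $S$.
Hence the components of $\sigma_t|_K$ are local defining functions for $S$.
Hadamard's lemma and a partition of unity give a time-dependent section $Z_t$ of
$K$ near $S$, vanishing on $S$, with $\sigma_t(Z_t)=-\phi$. Its flow $\Phi_t$ is
defined near $S$ for $0\le t\le1$, fixes $S$ and preserves $g$. Moreover,
\[
\frac d{dt}\Phi_t^*\sigma_t=\Phi_t^*\,d\big(\sigma_t(Z_t)+\phi\big)=0 .
\]
Therefore $\Phi_1^*\sigma_1=\sigma_0$.
\end{proof}

\section{Lagrangian submanifolds and Euler-Lagrange (Hamilton) equations of Morse
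families}

\subsection{Lagrangian and Hamiltonian families}

Tulczyjew's triple for $E$ \cite[Section 5]{LMM} consists of two diffeomorphisms,
$A_E:\LL^{\tau^*}E\to(\LL^\tau E)^*$ and
$\flat:\LL^{\tau^*}E\to(\LL^{\tau^*}E)^*$. The second one is defined by $\Omega_E$.
In coordinates,
\begin{equation}\label{triple}
A_E(x,p;y,v)=(x,y;\zeta,p),\quad\flat(x,p;y,v)=(x,p;-\zeta,y),\quad
\zeta_\alpha=v_\alpha+C^\gamma_{\alpha\beta}p_\gamma y^\beta .
\end{equation}
Here the last two entries of $A_E$ are dual to
$(e_\alpha,\rho^i_\alpha\partial/\partial x^i)$ and
$(0,\partial/\partial y^\alpha)$, and similarly for $\flat$.

\begin{definition}
A {\it Lagrangian family} is a Morse family on the Lie algebroid $\LL^\tau E\to E$.
It generates the immersion $A_E^{-1}\circ\iota_\sigma$ into $\LL^{\tau^*}E$. A
{\it Hamiltonian family} is a Morse family on the Lie algebroid
$\LL^{\tau^*}E\to E^*$. It generates the immersion $\flat^{-1}\circ\iota_\sigma$.
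\end{definition}

Let $(P,g,\sigma)$ be a Lagrangian family. The image of $Tg$ contains the vertical
bundle of $E$, so $\tau\circ g$ is adapted to $E$, and $P$ is locally an open
subset of $E|_N\times\R^k$ with $N$ invariant. Since
$\LL^g(\LL^\tau E)=\LL^{\tau\circ g}E$, formula (\ref{local}) gives
$\sigma=dL+\chi$, where $L=L(x,y,u)$ and $\chi$ is a cocycle of $E|_N$. By
(\ref{generated}) and (\ref{triple}), the generated immersion is given by $x\in N$
and
\begin{equation}\label{SL}
\pd L{u^a}=0,\qquad p_\alpha=\pd L{y^\alpha},\qquad
\zeta_\alpha=\rho^i_\alpha\pd L{x^i}+\chi_\alpha .
\end{equation}
In the same way, a Hamiltonian family is locally $dH-\chi$ with $H=H(x,p,u)$, and
it generates the immersion given by $x\in N$ and
\begin{equation}\label{SH}
\pd H{u^a}=0,\qquad y^\alpha=\pd H{p_\alpha},\qquad
\zeta_\alpha=-\rho^i_\alpha\pd H{x^i}+\chi_\alpha .
\end{equation}

The next result is the Legendre transformation of Tulczyjew and Urba\'nski
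\cite{TU}, in the present setting; compare \cite{BCGM}.

\begin{proposition}\label{legendre}
An immersion into $\LL^{\tau^*}E$ is generated by a Lagrangian family if and only
if it is generated by a Hamiltonian family. The same is true for exact families.
\end{proposition}

\begin{proof}
Given a Lagrangian family $(P,g,\sigma)$, put
\[
P'=P\times_ME^*,\qquad g'(m,p)=p,\qquad\sigma'=d\langle p,g(m)\rangle-\sigma,
\]
where $\sigma$ is pulled back to $P'$. Locally $g'$ is a submersion to $E^*|_N$, so
it is adapted. Also $\sigma'=dH-\chi$, where
\[
H(x,p;y,u)=p_\alpha y^\alpha-L(x,y,u)
\]
has the parameters $(y,u)$. With this $H$, equations (\ref{SH}) become (\ref{SL}).
In particular, the projection $P'\to P$ maps the critical set of $\sigma'$
diffeomorphically onto that of $\sigma$.

To check the Morse condition, suppose that a vector $(\dot y,\dot u)$ at a critical
point annihilates $\partial H/\partial p$, $\rho^i_\alpha\partial H/\partial x^i$,
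$\partial H/\partial y$ and $\partial H/\partial u$. The first of these gives
$\dot y=0$. The others then say that $\dot u$ annihilates
$\rho^i_\alpha\partial L/\partial x^i$, $\partial L/\partial y$ and
$\partial L/\partial u$. So $\dot u=0$, by the Morse condition for $\sigma$.

For the converse, use $P\times_ME$ and $L(x,y;p,u)=p_\alpha y^\alpha-H(x,p,u)$ in
the same way. Both constructions preserve exactness.
\end{proof}

\subsection{The main theorem}

Let $j:S\to\LL^{\tau^*}E$ be an immersion. If $j$ is Lagrangian, then so is
$\flat\circ j$, by Lemma \ref{flat}. The Gauss class, the Maslov potential and the
Liouville cocycle of $j$ are by definition those of $\flat\circ j$. As in
\cite{LMM}, a curve $s(t)$ in $S$ is {\it admissible} if
$j(s(t))=(a(t),\dot c(t))$ for some curves $a$ in $E$ and $c$ in $E^*$.

\begin{theorem}\label{main}
Let $E$ be a Lie algebroid, $S$ a connected manifold and $j:S\to\LL^{\tau^*}E$ an
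immersion.
\begin{enumerate}
\item The immersion $j$ is Lagrangian if and only if it is locally generated by
Lagrangian families, and if and only if it is locally generated by Hamiltonian
families.

\item The following conditions are equivalent:
\begin{itemize}
\item[{\rm(a)}] $j$ is generated by a Lagrangian family;
\item[{\rm(b)}] $j$ is generated by a Hamiltonian family;
\item[{\rm(c)}] $j$ is Lagrangian, its Gauss class is trivial and its Maslov
potential is bounded.
\end{itemize}
When they hold, the families can be chosen exact if and only if the Liouville
cocycle is exact.

\item Any two Lagrangian families which generate $j$ are stably equivalent, and so
are any two Hamiltonian families.

\item If a Lagrangian family generates $j$, then the admissible curves in $S$ are
the curves in $P$ which locally solve
\begin{equation}\label{EL}
\frac{dx^i}{dt}=\rho^i_\alpha y^\alpha,\quad
\frac d{dt}\pd L{y^\alpha}=\rho^i_\alpha\pd L{x^i}
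-C^\gamma_{\alpha\beta}y^\beta\pd L{y^\gamma}+\chi_\alpha,\quad
\pd L{u^a}=0 .
\end{equation}
If a Hamiltonian family generates $j$, they are the curves in $P$ which locally
solve
\begin{equation}\label{Ham}
\frac{dx^i}{dt}=\rho^i_\alpha\pd H{p_\alpha},\quad
\frac{dp_\alpha}{dt}=-\rho^i_\alpha\pd H{x^i}
-C^\gamma_{\alpha\beta}p_\gamma\pd H{p_\beta}+\chi_\alpha,\quad
\pd H{u^a}=0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition \ref{generates}, Corollary \ref{localthm} and Theorem
\ref{existence} to the Lie algebroid $\LL^{\tau^*}E\to E^*$ and the immersion
$\flat\circ j$. Together with Lemma \ref{flat}, they give (i) and (ii) for
Hamiltonian families. Proposition \ref{legendre} transfers these statements to
Lagrangian families. Statement (iii) is Theorem \ref{unique}, applied to
$A_E\circ j$ and to $\flat\circ j$. Finally, a curve is admissible exactly when
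$\dot x^i=\rho^i_\alpha y^\alpha$ and $\dot p_\alpha=v_\alpha$. Substituting
(\ref{SL}) and (\ref{SH}) in these equations, and using (\ref{triple}), we obtain
(iv).
\end{proof}

\begin{remark}
The families $(E,\mathrm{id},dL)$ and $(E^*,\mathrm{id},dH)$ have no parameters,
and they generate the submanifolds $S_L$ and $S_H$ of \cite{LMM}. For every $L$,
the submanifold $S_L$ is generated by the Hamiltonian family
$p_\alpha y^\alpha-L$. When $L$ is hyperregular, the equations
$p_\alpha=\partial L/\partial y^\alpha$ eliminate $y$, and we recover $S_L=S_H$.
\end{remark}

\begin{remark}
By Lemma \ref{flat}, Theorems \ref{existence} and \ref{unique} and Corollary
\ref{localthm} describe in the same way the Lagrangian submanifolds of an
arbitrary symplectic Lie algebroid.
\end{remark}

\section{An application: Atiyah algebroids and Lagrange-Poincar\'e equations}

\subsection{Lagrangian submanifolds for Atiyah algebroids}

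Let $E$ be the Atiyah algebroid of a principal bundle over $M$ whose structure
group has Lie algebra $\g$. Over a small ball $U\subset M$ we have
$E=TU\times\g$. Let $c^a_{bd}$ be the structure constants of $\g$, and let
$(x^i,\dot x^i,y^b)$ be the coordinates on $TU\times\g$.

\begin{corollary}\label{atiyah}
Every Lagrangian submanifold of $\LL^{\tau^*}E$ is locally generated by a family
$dL+\chi$ over an open subset of $E$, where $\chi\in\g^*$ is a constant which
annihilates $[\g,\g]$. Its admissible curves are the solutions of the forced
Lagrange-Poincar\'e equations
\[
\frac d{dt}\pd L{\dot x^i}=\pd L{x^i},\qquad
\frac d{dt}\pd L{y^b}=c^a_{db}\,y^d\pd L{y^a}+\chi_b,\qquad\pd Lu=0 .
\]
All Lagrangian submanifolds of $\LL^{\tau^*}E$ are locally generated by exact
families if and only if $\g=[\g,\g]$.
\end{corollary}

\begin{proof}
The anchor is surjective, so invariant submanifolds are open. A cocycle of
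$TU\times\g$ is the sum of a closed $1$-form on $U$ and a constant $\chi\in\g^*$
which annihilates $[\g,\g]$. The closed form is exact and can be absorbed in $L$.
So the first two assertions follow from Theorem \ref{main}, and $\chi=0$ if
$\g=[\g,\g]$.

If $\g\ne[\g,\g]$, choose such a $\chi\ne0$ and any function $L$ on $E|_U$. By
(\ref{SL}), the $\g^*$-component of $\zeta$ equals $\chi$ on the submanifold
generated by $dL+\chi$. For an exact family this component is zero.
\end{proof}

\subsection{Two examples}

Corollary \ref{atiyah} shows that cocycles cannot be replaced by functions in
Theorem \ref{main}. We now show that adapted maps cannot be replaced by
submersions, and that neither of the two global conditions can be dropped.

\begin{example}
Let $E$ have rank two over $M=\R$, with $\rho=0$ and $[e_1,e_2]=x\,e_2$. The point
$N=\{0\}$ is invariant, and $\chi=e^2$ is a cocycle of $E|_N$. The Hamiltonian
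family $-\chi$ on $P=E^*|_N$ generates the Lagrangian submanifold
\[
S=\{x=0,\ y^1=y^2=0,\ v_1=0,\ v_2=1\},
\]
on which $\zeta_2=1$. On the other hand, a cocycle $\chi'$ of $E$ over an interval
satisfies $x\chi'_2=0$, so $\chi'_2=0$. By (\ref{SL}) and (\ref{SH}), every point
generated by a cocycle over a submersion to $E$ or $E^*$ has $\zeta_2=0$. Hence
such a cocycle generates no point of $S$, whether or not it satisfies the Morse
condition.
\end{example}

\begin{example}
Let $E=T\R$, let $C$ be a curve in the plane, and put
\[
S_C=\{(x,p;y,v):p=y,\ (x,v)\in C\}.
\]
Its admissible curves are the motions of a particle under a multivalued force,
$(x,\ddot x)\in C$. By (\ref{triple}), $\flat(S_C)\subset T^*\R\times T^*\R$ is the
product of a reflection of $C$ and a straight line. So $S_C$ is Lagrangian. For the
flat connection and the Euclidean metric, $\det U=ie^{-2i\psi}$, where $\psi$ is
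the angle of the tangent to $C$.

If $C$ is a circle, then $\det U$ has no continuous argument, although it has a
bounded one near each point. The Gauss class is nontrivial, and no single family
generates $S_C$.

If $C$ is the spiral $t\mapsto e^t(\cos t,\sin t)$, then $S_C\cong\R^2$. The Gauss
class is trivial and the Liouville cocycle is exact, but $\psi=t+\pi/4$ is
unbounded. By Theorem \ref{main}, every relatively compact connected open part of
$S_C$ is generated by an exact Lagrangian family, whereas $S_C$ itself is generated
by no Lagrangian or Hamiltonian family.
\end{example}

\end{document}
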